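\documentclass{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\oP}{o_{\mathbb{P}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Sharp Limit Theory for Censored Heteroscedastic Extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Beran estimator with bandwidth $h$ up to the $(k+1)$th largest of $n$ right-censored observations with proportional tails. Bladt and Henningsen proved its relative consistency, and that of the resulting scedasis estimator, under conditions that force $k\gg n^{1/2}$. Under their model assumptions, and for $kh\to\infty$, we find the exact conditions. Consistency holds in every model if and only if $nh^2=O(k)$, the rate $(kh)^{-1/2}$ if and only if $n^2h^5=O(k)$, and a centered Gaussian limit if and only if $n^2h^5=o(k)$. The best bandwidth gives the relative error $(n/k^3)^{1/5}$. No estimator of the local survival probability at the threshold has a better rate, and none is relatively consistent in every model when $k\le n^{1/3-\eps}$. Under an additional condition met by the usual heavy-tailed families, the scedasis estimator is asymptotically normal without any polynomial lower bound on $k$, and a blockwise estimator of the cumulative scedasis satisfies a functional limit theorem at rate $\sqrt k$. We also obtain minimax rates for the scedasis and settle an open problem on its normalization.
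\end{abstract}

\section{Introduction}

The frequency of large losses may change over time while the shape of their tail stays the same. \citet{EHZ} model this by proportional tails and call the proportionality factor the scedasis function. If the losses are right-censored, as unsettled insurance claims are, the observed extremes reflect both the scedasis $c_F$ of the losses and the scedasis $c_G$ of the censoring. The two then have to be separated.

\citet{BH}, henceforth BH, separate them by evaluating the local product-limit estimator of \citet{Beran}, with bandwidth $h$, at the order statistic $Z_{n:n-k}$. They show that its relative error is $\OP((kh)^{-1/2})$ up to this threshold, and deduce consistency for ratios of $c_F$. Their conditions include $kh/\log n\to\infty$ and
\begin{equation}\label{eq:BH}
nh\log^2 n=o(k),\qquad n^2h^5\log^2 n=o(k),
\end{equation}
so that $k\gg\sqrt n$. They leave open asymptotic normality and the consistency of a normalized estimator. They also explain why pooled Kaplan--Meier estimators fail for the cumulative scedasis.

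Without censoring, $h\to0$ and $kh\to\infty$ suffice for consistency, and one might expect the same here. We show that this is false, and replace \eqref{eq:BH} by conditions that are necessary and sufficient. The Beran estimator works for all $k\gg n^{1/3}$, its best rate is optimal among all estimators, and no estimator can lower the exponent $1/3$. A mild assumption on the speed at which the tails become proportional restores the whole range.

For identically distributed data, representations on increasing intervals are due to \citet{Stute} and \citet{Csorgo}. \citet{Zhou} studies the Kaplan--Meier estimator for non-identically distributed data. The Beran estimator on a fixed interval is treated by \citet{Dabrowska} and, for fixed designs, by \citet{VKV}. Censored extremes with random covariates are considered by \citet{Stupfler} and \citet{BO}, and multivariate censored extremes by \citet{Bladt}. These three papers concern identically distributed vectors and other tail functionals. To our knowledge, BH contains the only earlier results for the present model.

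Our approach is to center the estimator at the hazard of the kernel-weighted mixture of the observed laws. Around this center, the expansion used by \citet{Stute} and BH has a remainder of order $1/(kh)$ without any smoothness. We prove this by decoupling, which avoids the transport to an identically distributed sample used in BH. All further restrictions on $(k,h)$ come from a deterministic bias, whose size we determine by upper bounds and matching examples.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:main} states the main results. Section~\ref{sec:disc} treats the cumulative scedasis and normalization. Appendix~\ref{app:upper} proves the upper bounds and limit theorems, and Appendix~\ref{app:lower} the lower bounds.

\section{Model and estimators}\label{sec:model}

This section recalls the setting of BH and fixes notation.

\subsection{Heteroscedastic censoring model}

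We observe $Z_i=X_i\wedge C_i$ and $\delta_i=1\{X_i\le C_i\}$ for $i=1,\dots,n$. The variables $X_i,C_i$ are positive and mutually independent. They have continuous distribution functions $F(\cdot,i/n)$ and $G(\cdot,i/n)$ with common right endpoint $x^*$. A bar denotes a survival function. We assume that there are continuous distribution functions $F_0,G_0$ with endpoint $x^*$, and continuous densities $c_F,c_G$ on $[0,1]$, positive on $(0,1)$, such that
\begin{equation}\label{eq:model}
A_F(x):=\sup_{x\le z<x^*}\ \sup_{0<u\le1}\Big|\frac{\bar F(z,u)}{\bar F_0(z)}-c_F(u)\Big|\to0
\quad\text{and}\quad A_G(x)\to0\qquad(x\to x^*),
\end{equation}
where $A_G$ is defined in the same way. Put
\[
\Lambda=-\log\bar F,\qquad \bar H=\bar F\bar G,\qquad H^1(x,u)=\int_0^x\bar G(z,u)F(\mathrm dz,u),
\]
and let $\bar H^1(x,u)$ be the same integral over $(x,x^*)$. A subscript $0$ refers to $(F_0,G_0)$, and a subscript $i\ge1$ to the design point $i/n$. Let $c_H=c_Fc_G$ and $\theta=\int_0^1c_H$.

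Throughout, $k=k_n\to\infty$ and $p:=k/n\to0$. Whenever a bandwidth $h=h_n$ is present, $h\to0$ and $kh\to\infty$. We write $T=Z_{n:n-k}$ and choose $t_n$ with $\bar H_0(t_n)=p/\theta$. The letters $c,C$ denote positive constants that may change between occurrences, and $a\asymp b$ means $cb\le a\le Cb$.

\subsection{Local product-limit estimators}

For weights $w_i$ with sum one, define
\[
Y(x)=\sum_iw_i1\{Z_i\ge x\},\qquad N(x)=\sum_iw_i\delta_i1\{Z_i\le x\},\qquad y=\E Y,\qquad\nu=\E N .
\]
The weighted Nelson--Aalen and product-limit estimators and their population versions are
\[
\hat\Lambda(x)=\int_0^x\frac{\mathrm dN}{Y},\qquad
\hat S(x)=\prod_{z\le x}\big(1-\Delta\hat\Lambda(z)\big),\qquad
\tilde\Lambda(x)=\int_0^x\frac{\mathrm d\nu}{y},\qquad \tilde S=e^{-\tilde\Lambda}.
\]
We write $\hat S(x|s)$, and so on, when $w_i\propto K((s-i/n)/h)$. Here $K$ is a symmetric density on $[-1,1]$ of bounded variation, a property also used in the Riemann sum bounds of BH. For $s\in(0,1)$,
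\begin{equation}\label{eq:weights}
\max_iw_i=O\Big(\frac1{nh}\Big),\qquad \sum_iw_i\Big(\frac in-s\Big)=O\Big(\frac1n\Big),\qquad nh\sum_iw_i^2\to\int K^2 .
\end{equation}

\subsection{Scedasis estimator}

Fix distinct points $s,s_0\in(0,1)$. BH estimate $c_F(s|s_0):=c_F(s)/c_F(s_0)$ by
\[
\hat c_F(s|s_0)=\hat S(T|s)/\hat S(T|s_0).
\]
They divide the kernel weights by $nh$ instead of by their sum, and center at $\lfloor ns\rfloor/n$ instead of $s$. Neither choice affects Theorems~\ref{thm:range}--\ref{thm:minimax}; see Remark~\ref{rem:versions}.

\section{Main results}\label{sec:main}

We first treat the stochastic error and the bias separately. Together they give the admissible tuning sequences. We then turn to optimality and to the limit distribution.

\subsection{Assumptions}

Both conditions below refer to a compact interval $I\subset[0,1]$.

\begin{condition}\label{cond:1}
Uniformly in $x$, the maps $F(x,\cdot)$ and $G(x,\cdot)$ are Lipschitz on $I$, and $H(x,\cdot)$ and $H^1(x,\cdot)$ have Lipschitz derivatives on $I$.
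\end{condition}

Let $\cM$ be the class of models that satisfy \eqref{eq:model}, and Condition~\ref{cond:1} on every compact $I\subset(0,1)$. This is the class studied by BH. The second condition measures smoothness on a relative scale, and is assumed only where stated.

\begin{condition}\label{cond:2}
We have $c_H>0$ on $I$. For $u,u'\in I$, both the total variation of $\Lambda(\cdot,u)-\Lambda(\cdot,u')$ on $[0,x^*)$ and $\sup_x|\log\bar G(x,u)-\log\bar G(x,u')|$ are at most $C|u-u'|$.
\end{condition}

\begin{remark}
Suppose that $-\log\bar F$ and $-\log\bar G$ each have the form $\psi(\log x-a(u))$, with $a$ Lipschitz and $\psi'$ of bounded variation. Then the bounds in Condition~\ref{cond:2} hold, since $\psi'$ is bounded and $\int|\psi'(z+b)-\psi'(z)|\dd z\le C|b|$. For the Lomax, Fr\'echet and Burr designs simulated in BH, $\psi'$ is monotone and bounded, so all three satisfy Condition~\ref{cond:2} on $[0,1]$.
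\end{remark}

\subsection{Local survival decomposition and convergence rates}

Let $V(x)=\int_0^xy^{-2}\dd\nu$. The linear term of the decomposition is
\[
L(x)=\sum_iw_i\ell_i(x),\qquad \ell_i(x)=\frac{\delta_i1\{Z_i\le x\}}{y(Z_i)}-V(x\wedge Z_i).
\]
Its summands are independent and $\E L=0$. The first result uses neither \eqref{eq:model} nor smoothness.

\begin{theorem}\label{thm:repr}
Let $(Z_i,\delta_i)$ be independent pairs in $(0,\infty)\times\{0,1\}$, with each $Z_i$ continuously distributed. Let the weights be nonnegative, and let $t$ satisfy $m:=y(t)/\max_iw_i\ge4$. Put $\Omega=\{\sup_{x\le t}|Y/y-1|\le1/2\}$. Then, with an absolute constant $C$,
\begin{align}
\PP(\Omega^c)+\E\sup_{x\le t}|Y/y-1|^2+\E\sup_{x\le t}L^2&\le C/m,\label{eq:lin}\\
\E\Big[1_\Omega\sup_{x\le t}\big(|\hat\Lambda-\tilde\Lambda-L|+|\log\hat S+\hat\Lambda|\big)\Big]&\le C/m.\label{eq:rem}
\end{align}
\end{theorem}

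For identically distributed data and equal weights, this is the order of the remainder in \citet{Csorgo}. It remains to control the bias $B_n(x|s)=\tilde\Lambda(x|s)-\Lambda(x,s)$.

\begin{proposition}\label{prop:bias}
For each model in $\cM$ there is a $C$ such that, for large $n$ and all $x_0\le x<x^*$,
\begin{align}
|B_n(x|s)|&\le C\,(h^2+1/n)/\bar H_0(x),\label{eq:bias1}\\
|B_n(x|s)-B_n(x_0|s)|&\le C\Big(A_F(x_0)+\int_{x_0}^xA_G\dd\Lambda_0\Big).\label{eq:bias2}
\end{align}
If instead Condition~\ref{cond:2} holds on $I$, then all nonnegative weights carried by a subinterval of $I$ of length $b$ satisfy
\begin{equation}\label{eq:bias3}
\sup_{x<x^*}\Big|\log\tilde S(x)-\log\sum_iw_i\bar F_i(x)\Big|\le Cb^2 .
\end{equation}
\end{proposition}

Our main theorem concerns the relative error $D_n=\sup_{x\le T}|\hat S(x|s)/\bar F(x,s)-1|$.

\begin{theorem}\label{thm:range}
In every model of $\cM$ we have $\sup_{x\le T}|L(x|s)|=\OP((kh)^{-1/2})$ and
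\begin{equation}\label{eq:main}
\sup_{x\le T}\big|\hat\Lambda(x|s)-\Lambda(x,s)-L(x|s)\big|=\OP\Big(\frac1{kh}+\frac{nh^2}{k}\Big),
\end{equation}
and \eqref{eq:main} also holds with $-\log\hat S$ in place of $\hat\Lambda$. Moreover:
\begin{enumerate}[(a)]
\item $D_n=\oP(1)$ in every model of $\cM$ if and only if $nh^2=O(k)$. The same condition is necessary and sufficient for $\hat c_F(s|s_0)$ to be consistent in every model of $\cM$.
\item $D_n=\OP((kh)^{-1/2})$ in every model of $\cM$ if and only if $n^2h^5=O(k)$.
\item In a model of $\cM$ with $\int_0^{x^*}A_G\dd\Lambda_0<\infty$, we have $D_n=\oP(1)$ and $\hat c_F(s|s_0)$ is consistent, with no further restriction on $(k,h)$.
\end{enumerate}
\end{theorem}

The remainder in Theorem~3.3 of BH has order $\log n\,\{1/(kh)+nh^2/k+\sqrt n/k\}$. In \eqref{eq:main} the logarithm and the last term are gone, and the linear term is a function of the observed data. Parts (a) and (b) are the sharp forms of their Corollary~3.8 and Proposition~3.5. The integral in (c) is finite whenever $A_G\le C\bar H_0^{\rho}$ for some $\rho>0$.

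The bandwidth can be chosen as in (a) or (b) exactly when $k^3/n\to\infty$. The next theorem shows that the exponent $1/3$ belongs to the problem and not to the estimator.

\begin{theorem}\label{thm:opt}
Let $\check S_n$ be any sequence of estimators.
\begin{enumerate}[(a)]
\item Let $k^3/n\to\infty$ and $e_n=(n/k^3)^{1/5}$. The bandwidth $h=(k/n^2)^{1/5}$ gives $D_n=\OP(e_n)$ in every model of $\cM$. Conversely, for some $c>0$ and some model in $\cM$,
\[
\limsup_{n\to\infty}\PP\big(|\check S_n/\bar F(T,s)-1|>c\,e_n\big)\ge1/3 .
\]
\item Let $k=O(n^\kappa)$ with $\kappa<1/3$. Then, for some model in $\cM$,
\[
\limsup_{n\to\infty}\PP\big(|\check S_n/\bar F(T,s)-1|>1/2\big)\ge1/3 .
\]
\end{enumerate}
\end{theorem}

In both parts the unfavorable model does not depend on $n$. For comparison, \eqref{eq:BH} only permits rates slower than $\sqrt n/k$. For $k=n^\kappa$ this is polynomially worse than $e_n$ when $\kappa<3/4$, and gives nothing when $\kappa\le1/2$.

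\subsection{Asymptotic normality and optimality of the scedasis estimator}

Censoring enters the limiting variance through
\[
v(x)=\bar H_0(x)\int_0^x\bar H_0^{-2}\dd H_0^1\in[0,1].
\]
If the proportion $\bar H^1_0/\bar H_0$ of uncensored exceedances converges, then $v(x)$ has the same limit by Lemma~\ref{lem:parts}. For regularly varying tails with indices $-\alpha_F$ and $-\alpha_G$, this limit is $\alpha_F/(\alpha_F+\alpha_G)$. Let $\alpha_n=A_F(t_n')$, where $\bar H_0(t'_n)=2p/\theta$. When $v(t_n)\to v$, put
\[
\sigma^2(s)=\frac{v\,\theta}{c_H(s)}\int K^2,\qquad
\hat\sigma^2(s)=kh\sum_i\frac{w_i^2\,\delta_i1\{Z_i\le T\}}{Y(Z_i|s)^2}.
\]

\begin{theorem}\label{thm:clt}
Consider models satisfying \eqref{eq:model} in which $v(t_n)$ has a limit $v$.
\begin{enumerate}[(a)]
\item We have $\sqrt{kh}\log(\hat S(T|s)/\tilde S(T|s))\Rightarrow\mathcal N(0,\sigma^2(s))$, with independent limits at distinct points $s$, and $\hat\sigma^2(s)\to\sigma^2(s)$ in probability.
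\item We have $\sqrt{kh}\,(\hat S(T|s)/\bar F(T,s)-1)\Rightarrow\mathcal N(0,\sigma^2(s))$ in every such model of $\cM$ if and only if $n^2h^5=o(k)$.
\item Let $\sqrt{kh}\,\alpha_n\to0$. Assume either that the model is in $\cM$ and $n^2h^5=o(k)$, or that $kh^5\to0$ and, near $s$ and $s_0$, Condition~\ref{cond:2} holds and $c_F'$ is Lipschitz. Then
\[
\sqrt{kh}\,\Big(\frac{\hat c_F(s|s_0)}{c_F(s|s_0)}-1\Big)\Rightarrow\mathcal N\big(0,\sigma^2(s)+\sigma^2(s_0)\big).
\]
\end{enumerate}
\end{theorem}

The second alternative in (c) has only the usual undersmoothing conditions, and $k$ may grow arbitrarily slowly. By passing to subsequences, the statistic in (c) divided by $(\hat\sigma^2(s)+\hat\sigma^2(s_0))^{1/2}$ is asymptotically standard normal as soon as $\liminf v(t_n)>0$. This yields confidence intervals.

An estimator of the scedasis may choose its own $k$, so its best rate depends on the speed in \eqref{eq:model}. Fix $\rho>0$ and $C_0>1$. Let $\mathcal P_1$ consist of the models with
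\[
1/C_0\le c_F,c_G\le C_0,\qquad A_F,A_G\le C_0\bar H_0^{\rho},
\]
that satisfy Condition~\ref{cond:1} on $[0,1]$ with constants at most $C_0$. Let $\mathcal P_2\subset\mathcal P_1$ consist of those that also satisfy Condition~\ref{cond:2} on $[0,1]$ and have $c_F'$ Lipschitz, both with constant $C_0$.

\begin{theorem}\label{thm:minimax}
The minimax rate for $c_F(s|s_0)$ is $e_n=n^{-2\rho/(3+5\rho)}$ over $\mathcal P_1$ and $e_n=n^{-2\rho/(2+5\rho)}$ over $\mathcal P_2$. More precisely, take $p^\rho\asymp e_n$, and take $h^2=pe_n$ for $\mathcal P_1$ and $h^2=e_n$ for $\mathcal P_2$. Then $\hat c_F(s|s_0)-c_F(s|s_0)=\OP(e_n)$ uniformly over the class. Conversely, for some $c>0$ and all large $n$, every estimator has an error above $ce_n$ with probability at least $1/3$ in some model of the class.
\end{theorem}

\section{Discussion of estimators}\label{sec:disc}

We now take up the two global questions raised in Section~6 of BH.

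\subsection{Estimating the cumulative scedasis}

Let $C_F(s)=\int_0^sc_F$. Pooling the first $\lfloor ns\rfloor$ observations leads to a censoring-weighted target. By \eqref{eq:bias3}, this distortion is quadratic in the length of the pooled interval, so it becomes negligible on short blocks. Split $(0,1]$ into $J$ equal intervals, and let $j(i)$ be the index of the one containing $i/n$. With $\hat S_j$ the Kaplan--Meier estimator of block $j$, define
\[
\hat C_F(s)=\sum_{i\le ns}\hat S_{j(i)}(T)\Big/\sum_{i\le n}\hat S_{j(i)}(T),\qquad s\in[0,1].
\]

\begin{theorem}\label{thm:cum}
Assume \eqref{eq:model}, Condition~\ref{cond:2} on $[0,1]$, $v(t_n)\to v$ and $\sqrt k\,\alpha_n\to0$. Let $J^2/k\to0$ and $J^4/k\to\infty$. Then, in $\ell^\infty[0,1]$,
\[
\sqrt k\,(\hat C_F-C_F)\Rightarrow W(Q(\cdot))-C_F(\cdot)\,W(Q(1)),\qquad Q(s)=v\theta\int_0^s\frac{c_F(u)}{c_G(u)}\dd u,
\]
where $W$ is a standard Brownian motion.
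\end{theorem}

If $c_G\equiv1$, the limit is $\sqrt v$ times a Brownian bridge evaluated at $C_F$. For $v=1$ this is the uncensored limit of \citet{EHZ}.

\subsection{Normalization and boundary correction}

Let $\hat S^b(\cdot|u)$ be the product-limit estimator with the boundary kernels of \citet{Jones}, built from a symmetric density of bounded variation. Its weights may be negative. They are ordinary kernel weights for $u\in[h,1-h]$, and uniformly in $u$ they satisfy
\begin{equation}\label{eq:bweights}
\sum_iw_i=1,\qquad|w_i|\le\frac C{nh}1\{|i/n-u|\le h\},\qquad\Big|\sum_iw_i(i/n-u)\Big|\le\frac Cn .
\end{equation}
BH ask whether the following estimator is consistent for $c_F(s)$:
\[
\hat c^{\,b}_F(s)=\hat S(T|s)\Big/\frac1{n-1}\sum_{l=1}^{n-1}\hat S^b(T|l/n).
\]
The answer depends on the censoring at the endpoints.

\begin{theorem}\label{thm:norm}
Assume \eqref{eq:model}, Condition~\ref{cond:1} on $[0,1]$, and $\eta_n:=\sqrt{\log n/(kh)}+nh^2/k\to0$.
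\begin{enumerate}[(a)]
\item If $c_H>0$ on $[0,1]$, then $\max_{l<n}\sup_{x\le T}|\hat S^b(x|l/n)/\bar F(x,l/n)-1|=\OP(\eta_n)$, and $\hat c_F^{\,b}(s)\to c_F(s)$ in probability for every $s\in(0,1)$.
\item There is such a model, with $c_F\equiv1$ and $c_G(0)=0$, in which $\hat c_F^{\,b}(s)\to0$ in probability whenever $(h+\sqrt p)\log n\to0$.
\end{enumerate}
\end{theorem}

Two questions remain. For arbitrary estimators, Theorem~\ref{thm:opt} identifies the critical exponent but does not decide the case $k\asymp n^{1/3}$, or $k$ smaller than this by a subpolynomial factor. We also do not determine the best rate for $C_F$ under Condition~\ref{cond:1} alone.

\appendix

\section{Proofs of upper bounds and limit theorems}\label{app:upper}

We begin with three lemmas and then prove the positive statements in their order of appearance. Throughout this appendix, $r=\bar H_0$. The first lemma is a standard maximal inequality for monotone processes.

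\begin{lemma}\label{lem:max}
Let $f_i$ be independent processes on a compact interval, with nondecreasing, left- or right-continuous paths and $0\le f_i\le\Phi_i$. Then $\E\sup_x|\sum_i(f_i-\E f_i)(x)|^2\le C\sum_i\E\Phi_i^2$ with $C$ absolute.
\end{lemma}

\begin{proof}
By symmetrization \citep[Lemma~2.3.6]{VW}, the left side is at most $4\E\sup_x|\sum_i\xi_if_i(x)|^2$ for independent random signs $\xi_i$. Given the $f_i$, this process is sub-Gaussian for the semimetric
\[
d(x,x')^2=\sum_i(f_i(x)-f_i(x'))^2\le\Big|\sum_if_i(x)^2-\sum_if_i(x')^2\Big|.
\]
With $\Phi^2=\sum_i\Phi_i^2$, the covering number at radius $\eps\Phi$ is therefore at most $1+\eps^{-2}$. Dudley's entropy bound \citep[Section~2.2]{VW} bounds the conditional $L^2$ norm of the supremum by $C\Phi\int_0^1\sqrt{\log(2+\eps^{-2})}\dd\eps\le C\Phi$.
\end{proof}

\begin{lemma}\label{lem:model}
Assume \eqref{eq:model}, and let $I$ be a compact interval on which $c_H>0$.
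\begin{enumerate}[(i)]
\item $\bar F(x,u)\asymp\bar F_0(x)$ and $\bar G(x,u)\asymp\bar G_0(x)$, uniformly in $x<x^*$ and $u\in I\setminus\{0\}$.
\item $\sup_{u>0}|\bar H^1(x,u)-c_H(u)\bar H^1_0(x)|=o(r(x))$ as $x\to x^*$.
\item There are deterministic $t_n^-\le t_n\le t_n^+$ with $r(t_n^\pm)\sim p/\theta$ and $\PP(t_n^-\le T\le t_n^+)\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:model} beyond some $x_1<x^*$, and from monotonicity on $[0,x_1]$.

For (ii), replace $\bar G(\cdot,u)$ by $c_G(u)\bar G_0$ in the integral defining $\bar H^1(x,u)$. The error is at most $A_G(x)\bar G_0(x)\bar F(x,u)$. Integration by parts then gives $|\int_x^{x^*}\bar G_0\dd(F(\cdot,u)-c_F(u)F_0)|\le2A_F(x)r(x)$.

Part (iii) is Lemma~B.1 of BH. If $r(x)=(1\pm\eps)p/\theta$, the number of exceedances of $x$ has mean $(1\pm\eps+o(1))k$ and variance at most its mean. Apply Chebyshev's inequality and let $\eps\to0$ sufficiently slowly.
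\end{proof}

\begin{lemma}\label{lem:parts}
Let $0\le b<a$. On $[x_0,x]$, let $\varphi$ be continuous and nondecreasing with $0\le\varphi\le r^{-a}$, and let $\mu$ be a function of bounded variation with $|\mu|\le r^b$. Then $|\int_{x_0}^x\varphi\dd\mu|\le C_{a,b}\,r(x)^{b-a}$.
\end{lemma}

\begin{proof}
Integrating by parts twice, the integral is at most
\[
2r(x)^{b-a}+\int_{x_0}^x r^b\dd\varphi\le3r(x)^{b-a}-\int_{x_0}^x r^{-a}\dd(r^b)\le\Big(3+\frac b{a-b}\Big)r(x)^{b-a}
\]
in absolute value.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:repr} (Decomposition)}

Write $w_*=\max_iw_i$ and $\Phi_i=w_i/y(t\wedge Z_i)$. Then
\[
\sum_i\E\Phi_i^2\le w_*\Big(-\int_0^t\frac{\mathrm dy}{y^2}+\frac1{y(t)}\Big)\le\frac2m .
\]
Since $\mathrm d\nu\le-\mathrm dy$, we have $V\le1/y$. Hence the four processes
\[
\frac{w_i\delta_i1\{Z_i\le x\}}{y(Z_i)},\qquad w_iV(x\wedge Z_i),\qquad\frac{w_i}{y(x\wedge Z_i)},\qquad\frac{w_i1\{Z_i<x\}}{y(Z_i)}
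\]
are nondecreasing and bounded by $\Phi_i$ on $[0,t]$. The difference of the first two sums to $L$, and that of the last two sums to $Y/y$. Lemma~\ref{lem:max} and Markov's inequality give \eqref{eq:lin}.

On $\Omega$, the identity $1/Y=1/y-(Y-y)/y^2+(Y-y)^2/(y^2Y)$ yields
\[
\hat\Lambda-\tilde\Lambda-L=R-U,\qquad R(x)=\int_0^x\frac{(Y-y)^2}{y^2Y}\dd N,\qquad U(x)=\int_0^x\frac{Y-y}{y^2}\dd(N-\nu).
\]
Given $Z_i=x\le t$, the second moment of $Y(x)-y(x)$ is at most $w_*^2+w_*y(x)\le2w_*y(x)$. Since $Y\ge y/2$ on $\Omega$, it follows that $\E[1_\Omega R(t)]\le4w_*V(t)\le4/m$.

Let $Y_i,N_i$ be the $i$th summands of $Y,N$, with means $y_i,\nu_i$. Then $U=\sum_{i,j}U_{ij}$, where
\[
U_{ij}(x)=\int_0^x(Y_j-y_j)y^{-2}\dd(N_i-\nu_i).
\]
The diagonal satisfies $\E\sup_{x\le t}|\sum_iU_{ii}|\le2w_*V(t)\le2/m$. For the other terms we decouple; see \citet{PG} for the method. The sum $\sum_{i\ne j}U_{ij}$ is four times the average of $U_A=\sum_{i\in A,j\notin A}U_{ij}$ over all subsets $A\subset\{1,\dots,n\}$. Fix $A$ and put $g=y^{-2}\sum_{j\notin A}(Y_j-y_j)$, so that $\E g^2\le w_*y^{-3}$. Condition on the observations outside $A$, and apply Lemma~\ref{lem:max} to $\int_0^xg^{+}\dd N_i$ and to $\int_0^xg^{-}\dd N_i$, $i\in A$. This gives
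\[
\E\sup_{x\le t}U_A^2\le Cw_*\int_0^t\E g^2\dd\nu\le Cw_*^2\int_0^ty^{-3}\dd\nu\le C/m^2 .
\]
Hence $\E\sup_{x\le t}|U|\le C/m$.

Finally, there are almost surely no ties, so on $\Omega$ the jumps of $\hat\Lambda$ in $[0,t]$ are at most $2/m\le1/2$. Therefore $|\log\hat S+\hat\Lambda|\le\sum_{z\le t}(\Delta\hat\Lambda(z))^2\le4w_*\int_0^ty^{-2}\dd N$. The last expression has mean at most $4/m$, which proves \eqref{eq:rem}.\qed

\subsection{Proof of Proposition~\ref{prop:bias} (Bias)}

A uniformly bounded family of functions with uniformly Lipschitz derivatives on an interval has uniformly bounded derivatives. Taylor's formula and \eqref{eq:weights} therefore give
\[
|y-\bar H(\cdot,s)|+|\nu-H^1(\cdot,s)|\le\eta:=C(h^2+1/n).
\]
By Lemma~\ref{lem:model}(i), $y\asymp\bar H(\cdot,s)\asymp r$. Now
\[
B_n(x|s)=\int_0^x\frac{\mathrm d(\nu-H^1(\cdot,s))}{y}+\int_0^x\Big(\frac1y-\frac1{\bar H(\cdot,s)}\Big)\dd H^1(\cdot,s).
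\]
In absolute value, the first term is at most $2\eta/y(x)$ by integration by parts. The second is at most $C\eta\int_0^x\bar H(\cdot,s)^{-2}\dd H(\cdot,s)\le C\eta/r(x)$. This proves \eqref{eq:bias1}.

For \eqref{eq:bias2}, let $\Lambda^\circ=-\log\sum_iw_ic_G(i/n)\bar F_i$. In the kernel window, $\bar G_i=c_G(i/n)\bar G_0\gamma_i$ with $\gamma_i\asymp1$ and $|\gamma_i-1|\le CA_G$. The factor $\bar G_0$ cancels in $\mathrm d\nu/y$, so
\[
|\mathrm d\tilde\Lambda-\mathrm d\Lambda^\circ|\le CA_G\dd\Lambda^\circ .
\]
Both $\Lambda^\circ-\Lambda_0$ and $\Lambda(\cdot,s)-\Lambda_0$ oscillate by at most $CA_F(x_0)$ on $[x_0,x^*)$. As $A_G$ is bounded and monotone, integration by parts gives $\int_{x_0}^xA_G\dd\Lambda^\circ\le\int_{x_0}^xA_G\dd\Lambda_0+CA_F(x_0)$. These three facts give \eqref{eq:bias2}.

For \eqref{eq:bias3}, write $\mathrm d\tilde\Lambda=\sum_i\pi_i\dd\Lambda_i$ and $-\mathrm d\log\sum_iw_i\bar F_i=\sum_i\pi_i'\dd\Lambda_i$. Here $\pi_i(x)\propto w_i\bar H_i(x)$ and $\pi_i'(x)\propto w_i\bar F_i(x)$ are probability vectors. By Condition~\ref{cond:2}, both equal $w_i(1+O(b))$. Fix $u$ in the subinterval. Since $\sum_i(\pi_i-\pi_i')=0$, the difference in \eqref{eq:bias3} is
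\[
\Big|\sum_i\int_0^x(\pi_i-\pi'_i)\dd(\Lambda_i-\Lambda(\cdot,u))\Big|\le\sum_iCbw_i\cdot Cb\le Cb^2 .
\]
This completes the proof.\qed

\subsection{Proof of the upper bounds in Theorems~\ref{thm:range} and~\ref{thm:opt} (Rates)}

Apply Theorem~\ref{thm:repr} with $t=t_n^+$. By \eqref{eq:weights} and Lemma~\ref{lem:model}, $m\ge ckh$. Thus, uniformly on $[0,t_n^+]$,
\begin{equation}\label{eq:exp}
-\log\hat S(x|s)=\Lambda(x,s)+B_n(x|s)+L(x|s)+\OP\Big(\frac1{kh}\Big),\qquad L(x|s)=\OP\Big(\frac1{\sqrt{kh}}\Big),
\end{equation}
and the same expansion holds for $\hat\Lambda$. By \eqref{eq:bias1}, $B_n=O(nh^2/k+1/k)$ on this interval, which proves \eqref{eq:main}. Since $\sqrt{kh}\,nh^2/k=(n^2h^5/k)^{1/2}$, sufficiency in (b) follows. The upper bound in Theorem~\ref{thm:opt}(a) is the special case $n^2h^5=k$.

For (a), let $nh^2=O(k)$, fix a large $M$, and choose $x_0=x_0(n)$ with $r(x_0)=Mp$. On $[0,x_0]$, \eqref{eq:bias1} gives $|B_n|\le C/M$. For large $n$ we have $\Lambda_0(t_n^+)-\Lambda_0(x_0)\le\log(r(x_0)/r(t_n^+))\le\log(2M\theta)$. Hence \eqref{eq:bias2} gives
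\[
\sup_{x\le t_n^+}|B_n(x|s)|\le C/M+CA_F(x_0)+CA_G(x_0)\log(2M\theta).
\]
Let $n\to\infty$, so that $x_0\to x^*$, and then let $M\to\infty$. For (c), use \eqref{eq:bias1} and \eqref{eq:bias2} with $x_0$ fixed, let $n\to\infty$, and then let $x_0\to x^*$. In both cases \eqref{eq:exp} gives $D_n=\oP(1)$, at $s$ and at $s_0$. Consistency of $\hat c_F(s|s_0)$ follows because $\bar F(T,s)/\bar F(T,s_0)\to c_F(s|s_0)$ in probability.\qed

\begin{remark}\label{rem:versions}
Dividing the kernel weights by $nh$, as in BH, amounts to replacing $Y$ by $Y+\gamma_n$ with a constant $\gamma_n=O(1/(nh))$. On $\Omega$ this changes $\hat\Lambda$ and $\log\hat S$ by at most $C|\gamma_n|\int_0^{t_n^+}y^{-2}\dd N=\OP(1/(kh))$. By Condition~\ref{cond:1}, replacing $s$ by $\lfloor ns\rfloor/n$ changes $\Lambda(\cdot,s)$ on $[0,t_n^+]$ by $O(1/(np))=O(1/k)$.
\end{remark}

\subsection{Proof of the limits in Theorem~\ref{thm:clt} (Asymptotic normality)}

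\begin{lemma}\label{lem:var}
Assume \eqref{eq:model} and $v(t_n)\to v$. Let $c_H>0$ on the compact interval $I$, and let $b_n\to0$. The following statements hold uniformly over $s\in I$, over nonnegative weights carried by $I\cap[s-b_n,s+b_n]$, and over $i/n$ in this set. For $x\in\{t_n^-,t_n^+\}$, both
\[
p\operatorname{Var}\ell_i(x)\quad\text{and}\quad p\int_0^xy^{-2}\dd H^1_i\quad\text{equal}\quad\frac{v\theta}{c_H(s)}+o(1).
\]
Also $|\ell_i|\le C/p$ on $[0,t_n^+]$, and the increments over $[t_n^-,t_n^+]$ of the two monotone parts of $\ell_i$ are bounded by a variable $\Psi_i$ with $p\,\E\Psi_i^2=o(1)$.
\end{lemma}

\begin{proof}
We have $y\asymp\bar H_i\asymp r$. This gives $|\ell_i|\le C/p$ and $\E|\ell_i|\le C\log(1/p)$ on $[0,t_n^+]$, so the mean does not affect the limiting variance. Using $\E V(x\wedge Z_i)^2=2\int_0^x\bar H_iV\dd V$, we obtain
\[
\E\ell_i(x)^2=\int_0^x\frac{\mathrm dH_i^1}{y^2}-2\int_0^x\frac Vy\dd(H_i^1-\nu)+2\int_0^x\Big(\frac{\bar H_i}y-1\Big)\frac Vy\dd\nu .
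\]
Fix $\eps>0$. By \eqref{eq:model}, Lemma~\ref{lem:model}(ii) and continuity of $c_H$, there is an $x_0$ such that the following holds on $[x_0,x^*)$ for large $n$. The functions $y$ and $\bar H_i$ are within $\eps r$ of $c_H(s)r$, and the tails of $\nu$ and $H_i^1$ are within $\eps r$ of $c_H(s)\bar H_0^1$.

The integrals over $[0,x_0]$ are bounded. The functions $y^{-2}$ and $V/y$ are nondecreasing and at most $Cr^{-2}$. By Lemma~\ref{lem:parts} with $(a,b)=(2,1)$, the last two integrals are $O(\eps/p)+O(1)$, and the first equals $v(x)/(c_H(s)r(x))$ up to an error of the same order. Moreover $v(t_n^\pm)\to v$, because $|\int_{t_n}^{t_n^\pm}r^{-2}\dd H_0^1|\le|1/r(t_n^\pm)-1/r(t_n)|=o(1/p)$. Letting $\eps\to0$ proves the first claim. For the last, take
\[
\Psi_i=\frac{1\{t_n^-<Z_i\le t_n^+\}}{y(t_n^+)}+1\{Z_i>t_n^-\}\Big(\frac1{y(t_n^+)}-\frac1{y(t_n^-)}\Big),
\]
and note that $y(t_n^\pm)$ and $\bar H_i(t_n^\pm)$ are all asymptotically equal to $c_H(s)p/\theta$.
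\end{proof}

By Lemmas~\ref{lem:max} and~\ref{lem:var},
\[
kh\,\E\sup_{t_n^-\le x\le t_n^+}|L(x|s)-L(t_n^-|s)|^2\le Ckh\sum_iw_i^2\,\E\Psi_i^2\to0 .
\]
The variable $\sqrt{kh}\,L(t_n^-|s)$ has mean zero and is a sum of independent terms of size $O((kh)^{-1/2})$. Its variance tends to $\sigma^2(s)$ by \eqref{eq:weights}. Lindeberg's theorem and \eqref{eq:exp} give the limit in (a). The limits at distinct points are independent because the windows are eventually disjoint.

In $\hat\sigma^2(s)$ we may replace $Y$ by $y$, by \eqref{eq:lin}. With probability tending to one, the result lies between the two sums obtained on replacing $T$ by $t_n^\pm$. These have independent nonnegative terms of size $O(1/(kh))$ and means tending to $\sigma^2(s)$. Their variances therefore vanish, which completes (a).

If the model is in $\cM$ and $n^2h^5=o(k)$, then $\sqrt{kh}\,B_n(T|s)=\oP(1)$ by \eqref{eq:bias1}. This gives sufficiency in (b). It also gives the first case of (c), since $\bar F(T,s)/\bar F_0(T)=c_F(s)+\OP(\alpha_n)$. In the second case, \eqref{eq:bias3}, \eqref{eq:weights} and Taylor's formula give
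\begin{equation}\label{eq:target}
\tilde S(x|s)/\bar F_0(x)=c_F(s)+O\big(h^2+1/n+A_F(x)\big),
\end{equation}
and (c) follows from (a).\qed

\subsection{Proof of the upper bound in Theorem~\ref{thm:minimax} (Minimax rates)}

On $\mathcal P_1$, the point $x_1$ in the proof of Lemma~\ref{lem:model}(i) can be chosen with $r(x_1)$ depending only on $(\rho,C_0)$. The constants in that statement and in \eqref{eq:bias1} are then uniform over $\mathcal P_1$, and those in \eqref{eq:target} are uniform over $\mathcal P_2$. Chebyshev's inequality gives $cp\le r(T)\le Cp$ with probability $1-O(1/k)$, again uniformly. Apply Theorem~\ref{thm:repr} with $r(t)=cp$. The error of $\hat c_F(s|s_0)$ is uniformly
\[
\OP\big((kh)^{-1/2}+h^2/p+p^\rho\big)\ \text{ on }\mathcal P_1,\qquad\OP\big((kh)^{-1/2}+h^2+p^\rho\big)\ \text{ on }\mathcal P_2 .
\]
The stated choices give $kh\asymp e_n^{-2}$, so every term has order $e_n$.\qed

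\subsection{Proof of Theorem~\ref{thm:cum} (Cumulative scedasis)}

Apply Theorem~\ref{thm:repr} to each block, with equal weights and $t=t_n^+$, so that $m\asymp k/J$. Quantities of block $j$ carry the subscript $j$, and suprema are over $[0,t_n^+]$. All events $\Omega_j$ occur with probability $1-O(J^2/k)\to1$. On their intersection, $\hat S_j=\tilde S_je^{-L_j-R_j}$ with
\[
\sum_j\big(\sup|R_j|+\sup L_j^2\big)=\OP(J^2/k)=\oP(1).
\]
All exponents are thus uniformly small. Hence $\hat S_j=\tilde S_j(1-L_j+R_j')$, where
\[
J^{-1}\sum_j\sup|R'_j|=\OP(J/k)=\oP(k^{-1/2}).
\]

Let $c_j$ be the average of $c_F(i/n)$ over block $j$. By \eqref{eq:bias3}, $\tilde S_j(T)/\bar F_0(T)=c_j+\OP(J^{-2}+\alpha_n)$ uniformly in $j$. Condition~\ref{cond:2} makes $c_F$ Lipschitz, so $n^{-1}\sum_{i\le ns}c_{j(i)}=C_F(s)+O(J^{-2}+1/n)$. Therefore, uniformly in $s$,
\begin{equation}\label{eq:cumexp}
\sqrt k\Big(\frac1n\sum_{i\le ns}\frac{\hat S_{j(i)}(T)}{\bar F_0(T)}-C_F(s)\Big)=-\frac{\sqrt k}n\sum_{i\le ns}c_{j(i)}L_{j(i)}(T)+\oP(1).
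\end{equation}

Define $W_n(s,x)=\sqrt k\,n^{-1}\sum_{i\le ns}c_{j(i)}(\ell_i(x)-\E\ell_i(x))$, with $\ell_i$ computed in its own block. The summands of $W_n(\cdot,t_n^-)$ are independent, centered and $O(k^{-1/2})$. By Lemma~\ref{lem:var}, its variance at $s$ tends to $v\theta\int_0^sc_F^2/c_H=Q(s)$. The invariance principle for triangular arrays gives $W_n(\cdot,t_n^-)\Rightarrow W\circ Q$.

The sequence $\sup_{t_n^-\le x\le t_n^+}|W_n(l/n,x)-W_n(l/n,t_n^-)|$, $l\le n$, is a submartingale. By Doob's inequality and Lemma~\ref{lem:max}, the second moment of its maximum is at most $Ckn^{-2}\sum_i\E\Psi_i^2\to0$. Hence $W_n(\cdot,T)\Rightarrow W\circ Q$.

Since $\E L_j=0$, the leading term on the right of \eqref{eq:cumexp} equals $-W_n(s,T)$ at the block endpoints $s=j/J$. Inside a block it lies between its values at the two endpoints. As the limit is continuous, it equals $-W_n(s,T)+\oP(1)$ uniformly in $s$. The delta method for $f\mapsto f/f(1)$ and the symmetry of $W$ finish the proof.\qed

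\subsection{Proof of Theorem~\ref{thm:norm} (Normalization)}

(a) Fix $u=l/n$, and put $\bar N(x)=\sum_iw_i\delta_i1\{Z_i>x\}$ and $Y^*(x)=\sum_i|w_i|1\{Z_i>x\}$. Split each of $Y,\bar N,Y^*$ into two monotone sums according to the sign of $w_i$. By \eqref{eq:bweights}, each sum has terms $O(1/(nh))$ and variance $O(r(x)/(nh))$. For $x\le t_n^+$ we have $\log n/(nh)=o(r(x))$. Bernstein's inequality therefore bounds the deviation of the sum from its mean by $C\sqrt{r(x)\log n/(nh)}$, except with probability $n^{-3}$.

Apply this on a grid of $O(n)$ points in $[0,t_n^+]$, between which $r$ and the means vary by at most $1/n$. Extend to all $x$ by monotonicity, and take a union bound over $l$. Taylor's formula and \eqref{eq:bweights} bound the biases of $Y$ and $\bar N$ by $C(h^2+1/n)$. Since $r\ge cp$, with probability tending to one we have, for all $l$ and on $[0,t_n^+]$,
\[
|Y-\bar H(\cdot,u)|+|\bar N-\bar H^1(\cdot,u)|\le C\eta_n\sqrt{pr},\qquad Y^*\le Cr .
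\]
In particular $Y\asymp r$. Now
\[
\hat\Lambda(x)-\Lambda(x,u)=-\int_0^x\frac{\mathrm d(\bar N-\bar H^1(\cdot,u))}{\bar H(\cdot,u)}+\int_0^x\Big(\frac1Y-\frac1{\bar H(\cdot,u)}\Big)\dd N .
\]
The first integral is $O(\eta_n)$ by Lemma~\ref{lem:parts} with $(a,b)=(1,1/2)$. Since $|\mathrm dN|\le-\mathrm dY^*$, the second is bounded by $-C\eta_n\sqrt p\int_0^xr^{-3/2}\dd Y^*$, which is $O(\eta_n)$ by the case $(3/2,1)$. The jumps of $\hat\Lambda$ are $O(1/(kh))$, and so is the sum of their squares by the case $(2,1)$. This proves the uniform bound.

It follows that the denominator of $\hat c_F^{\,b}(s)$ is $\bar F_0(T)(1+\oP(1))$. The numerator is $\bar F_0(T)(c_F(s)+\oP(1))$ by Theorem~\ref{thm:range}.

(b) Let $X_i-1$ be standard exponential, and let
\[
\bar G(x,u)=e^{-1/u}e^{-x}+(1-e^{-1/u})(1-x)_+ .
\]
Then \eqref{eq:model} holds with $c_F\equiv1$ and $c_G(u)\propto e^{-1/u}$, and Condition~\ref{cond:1} holds on $[0,1]$. With probability at least $1-1/n$, all observations with $i/n\le1/(2\log n)$ are censored. In that case $\hat S^b(T|u)=1$ for $u\le1/(2\log n)-h$.

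The remaining terms of the denominator are nonnegative with probability tending to one. For $h\le u\le1-h$ this is because the weights are nonnegative, and for $u>1-h$ the proof of (a) applies. The denominator is thus at least $1/(3\log n)$. The numerator is $\OP(\bar F_0(T))=\OP(\sqrt p)$ by Theorem~\ref{thm:range}.\qed

\section{Proofs of lower bounds}\label{app:lower}

We use Le Cam's testing argument \citep[Chapter~2]{Tsybakov}: the two error probabilities of any test between laws $P$ and $P'$ sum to at least $1-\mathrm{TV}(P,P')$, and $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$. We also use priors with matching moments, an idea from \citet{LNS}. Combining perturbations at many scales in one model is a familiar device for individual lower bounds; see \citet{AGK}.

All models below perturb $\bar F=\bar G=e^{-x}$ and have $x^*=\infty$. Let $\tau_n=\frac12\log(n/k)$, so that $e^{-2\tau_n}=p$. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$.

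Except for Theorem~\ref{thm:minimax}, the models are built in stages. Stage $j$ selects a large $n=n_j$ and changes the law of $(Z,\delta)$ on a bounded interval near $\tau_n$, preserving the mass of that interval. We always keep $\bar H(\tau_n\pm1,u)=e^{\mp2}p$. Hence $|T-\tau_n|\le1$ with probability $1-O(1/k)$.

We take $n_{j+1}$ so large that all later changes lie beyond a level $a>\tau_{n_j}+4$ with $n_je^{-2a}\le1/30$. They affect neither $F$ on $[0,a]$ nor the law of the sample of size $n_j$ on the event $\{\max_iZ_i\le a\}$. An estimator that fails with probability at least $2/5$ after stage $j$ therefore fails with probability at least $1/3$, at the same sample size, in the final model.

\subsection{Local perturbations (Rates and centering)}\label{app:bump}

Choose a smooth $\beta$ supported in $[-3,3]$, with $\beta=1$ on $[-1,1]$ and $\int e^{-2x}\beta'(x)\dd x=0$. Let $\phi$ be smooth and supported in $[-1,1]$. For small amplitudes $\eps_j\to0$ and widths $b_j<|s-s_0|/2$, set
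\begin{equation}\label{eq:bump}
\bar F=e^{-x-f},\qquad\bar G=e^{-x+f},\qquad f(x,u)=\sum_j\eps_j\,\phi\Big(\frac{u-s}{b_j}\Big)\beta(x-\tau_{n_j}).
\end{equation}
The terms have disjoint supports in $x>0$, and $|\partial_xf|\le1/2$. Thus \eqref{eq:model} holds with $c_F=c_G=1$, and $v=1/2$. We have $\bar H=e^{-2x}$, and the uncensored and censored observations have densities $e^{-2x}(1\pm\partial_xf)$.

By the choice of $\beta$, the $j$th term does not affect $H^1$ outside its support. Hence
\[
|\partial_u^2H^1|\le C\sup_j\eps_jp_{n_j}/b_j^2,\qquad|\partial_uF|+|\partial_uG|\le C\sup_j\eps_j\sqrt{p_{n_j}}/b_j .
\]
The model therefore belongs to $\cM$ if $\eps_jp_{n_j}\le b_j^2$ for all $j$.

\begin{proof}[Necessity in Theorems~\ref{thm:range}(b) and~\ref{thm:clt}(b)]
Take $\phi(0)=0$ and $\phi(z)>0$ for $0<|z|<1$. At $n=n_j$, take $b_j=h$ and $\eps_j=\min\{nh^2/k,(kh)^{-1/4}\}$. Since $\bar H$ does not depend on $u$, we have $\tilde\Lambda=\sum_iw_i\Lambda_i$. Thus $B_n(x|s)\sim\eps_j\int K\phi$ for $|x-\tau_n|\le1$, along $n=n_j$.

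If $n^2h^5/k$ is unbounded, choose the $n_j$ so that it diverges along them. Then $\sqrt{kh}\,B_n(T|s)\to\infty$ along $n_j$, and $\sqrt{kh}\,D_n$ is not tight by \eqref{eq:exp}. If $n^2h^5/k$ does not tend to zero, choose the $n_j$ so that it stays away from zero. Then so does $\sqrt{kh}\,B_n(T|s)$, and Theorem~\ref{thm:clt}(a) rules out the centered limit.
\end{proof}

\begin{proof}[Lower bound in Theorem~\ref{thm:opt}(a)]
Take $\phi(0)=1$. At stage $j$, let $b_j=(k/n^2)^{1/5}$ and compare the choices $\eps_j=0$ and $\eps_j=c_0e_n$, where $c_0\le1$. Both are admissible, because $e_np=b_j^2$.

The two laws of $(Z_i,\delta_i)$ differ for $O(nb_j)$ indices $i$. For each of them the $\chi^2$ divergence, and hence the Kullback--Leibler divergence, is at most $Cc_0^2e_n^2p$. The divergence between the two samples is at most $Cc_0^2e_n^2kb_j=Cc_0^2$. Fix $c_0$ so small that their total variation distance is at most $1/10$.

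When $|T-\tau_n|\le1$, the two values of $\bar F(T,s)$ are $e^{-T}$ and $e^{-T-c_0e_n}$. For large $n$, no number is within relative error $c_0e_n/3$ of both. The two failure probabilities thus sum to at least $9/10-o(1)$. Take $n_j$ large, and keep a choice of $\eps_j$ with failure probability at least $2/5$.
\end{proof}

\begin{proof}[Lower bound in Theorem~\ref{thm:minimax}]
Take $p,h$ as in the theorem and $\phi(0)=1$. In \eqref{eq:bump}, compare $f=0$ with
\[
f(x,u)=c_0e_n\,\phi((u-s)/h)\,\chi(x-\tau_n),
\]
using the baselines $\bar F_0=\int_0^1\bar F(\cdot,u)\dd u$ and $\bar G_0=\int_0^1\bar G(\cdot,u)\dd u$. Then $c_F,c_G=1+O(e_n)$. The functions $A_F,A_G$ vanish beyond $\tau_n+1$, and before that point they are at most $Cc_0e_n\le Cc_0\bar H_0^\rho$.

The constants in Condition~\ref{cond:1} are at most $Cc_0$, since $e_np\le h^2$. If $h^2=e_n$, the same holds for the constant in Condition~\ref{cond:2} and for $|c_F''|$. For small $c_0$, both models therefore lie in the relevant class. As above, their divergence is at most $Cc_0^2e_n^2kh\le Cc_0^2$. The two values of $c_F(s|s_0)$ are $1$ and $e^{-c_0e_n}$, and the testing argument concludes the proof.
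\end{proof}

\subsection{Rearranged censoring (Consistency)}

The remaining bounds need a bias that does not vanish, although the tails become proportional. We obtain it from many small changes in the order in which censored and uncensored mass leave the risk set.

We specify the law of $(Z,\delta)$ at each $u$, and then define $\Lambda=\int\mathrm dH^1/\bar H$, $\bar F=e^{-\Lambda}$ and $\bar G=\bar H/\bar F$. Independent variables with these survival functions reproduce the specified law. Outside a sequence of intervals, called \emph{zones}, censored and uncensored observations both have density $e^{-2x}$.

Fix an integer $M\ge2$. Zone $j$ starts at $a_j$, ends at $\tau_{n_j}-1$, and consists of $q_j$ consecutive \emph{groups} of $M$ consecutive \emph{steps}. With $\eps=2^{-j}/(8M)$, a step is an interval $[a,a']$ with $e^{-2a'}=(1-2\eps)e^{-2a}$. It has a parameter $z\in[0,1]$. Its three thirds carry, uniformly spread and in this order,
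\[
\text{censored mass }\eps ze^{-2a},\qquad\text{uncensored mass }\eps e^{-2a},\qquad\text{censored mass }\eps(1-z)e^{-2a}.
\]
Thus $\bar H=e^{-2x}$ at the endpoints of each step, the law is affine in $z$, and $H^1$ does not depend on $z$. Over the step, $\Lambda$ increases by
\[
g_j(z)=\log\frac{1-\eps z}{1-\eps-\eps z}\in(0,4\eps],
\]
which is strictly convex in $z$. For $\mathbf z\in[0,1]^M$, put $\Gamma_j(\mathbf z)=\sum_{m=1}^Mg_j(z_m)$.

We now let the parameters depend on $u$. Let $\lambda_{j-1}$ be the total length of the earlier zones, and put $\omega=2^jq_je^{\lambda_{j-1}-a_j}$. Choose a vector $\mathbf z\in[0,1]^M$ and, for each integer $d$, a rearrangement $\mathbf z_d$ of its coordinates. For $u\in[d\omega,(d+1)\omega]$, give group $l\in\{0,\dots,q_j-1\}$ the parameter vector
\[
\mathbf z_d+\chi\big(q_j(u/\omega-d)-l\big)(\mathbf z_{d+1}-\mathbf z_d).
\]
This is smooth in $u$, and the groups switch from $\mathbf z_d$ to $\mathbf z_{d+1}$ one at a time. For each $u$, all groups but at most one therefore carry a rearrangement of $\mathbf z$. If $x$ lies in zone $j$ and $l(x)$ groups are complete at $x$, it follows that
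\begin{equation}\label{eq:zone}
\big|\Lambda(x,u)-\Lambda(a_j,u)-l(x)\Gamma_j(\mathbf z)\big|\le8M\eps=2^{-j}.
\end{equation}

\begin{lemma}\label{lem:zone}
Every model constructed in this way belongs to $\cM$.
\end{lemma}

\begin{proof}
By \eqref{eq:zone}, $\Lambda(x,u)-\Lambda(x,0)$ oscillates by at most $4\cdot2^{-j}$ in zone $j$. It is constant in $x$ between zones. As $x\to\infty$, it thus converges uniformly to a continuous function of $u$. Since $e^{2x}\bar H(x,u)\to1$ uniformly, the same holds for the censoring hazard. This gives \eqref{eq:model} with $\bar F_0=\int_0^1\bar F(\cdot,u)\dd u$, $\bar G_0=\int_0^1\bar G(\cdot,u)\dd u$ and positive continuous $c_F,c_G$.

In zone $j$, each parameter satisfies $|z'(u)|\le Cq_j/\omega$ and $|z''(u)|\le Cq_j^2/\omega^2$. Hence $|\partial_u^2H|\le Ce^{-2a_j}q_j^2/\omega^2\le C$ there. Outside the zones $H$ does not depend on $u$, and $H^1$ never does.

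At each $u$, at most $M$ steps of zone $j$ have $z'(u)\ne0$. Each contributes at most $C\eps q_j/\omega$ to $|\partial_u\log\bar F|+|\partial_u\log\bar G|$, and only for $x\ge a_j$. For such $x$ we have $\bar F,\bar G\le e^{\lambda_{j-1}-a_j}$, because both hazard rates equal one outside the zones. By the choice of $\omega$, $|\partial_uF|+|\partial_uG|\le C\sum_j2^{-j}$. This is Condition~\ref{cond:1}.
\end{proof}

At stage $j$ we fix $q_j$ first and then let the candidate $n=n_j$ grow. Thus
\begin{equation}\label{eq:omega}
e^{-2a_j}=C_j\,k/n,\qquad\omega=C_j'\sqrt{k/n},
\end{equation}
where $C_j$ and $C_j'$ do not depend on $n$.

\begin{proof}[Necessity in Theorem~\ref{thm:range}(a)]
Let $n$ run through a subsequence along which $nh^2/k\to\infty$. By \eqref{eq:omega}, $\omega/h\to0$ and $n\omega\to\infty$. Take $M=2$ and $\mathbf z=(0,1)$. By strict convexity, we can choose $q_j$ with
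\[
q_j\big(g_j(0)+g_j(1)-2g_j(1/2)\big)\ge j .
\]
Let $\mathbf z_d=(1,0)$ if $d$ is odd and $|d\omega-s|<|s-s_0|/2$, and let $\mathbf z_d=(0,1)$ otherwise.

Since the law is affine in the parameters, $\tilde\Lambda(\cdot|s)$ increases over a step by $g_j(\sum_iw_iz(i/n))$. Near $s$, every parameter satisfies $z(u+\omega)=1-z(u)$ and has variation one on each interval $[d\omega,(d+1)\omega]$. The partial sums of $z(i/n)-1/2$ within the kernel window are therefore $O(n\omega+h/\omega)$. As $\sum_i|w_{i+1}-w_i|=O(1/(nh))$, summation by parts gives
\[
\sum_iw_iz(i/n)=\frac12+O\Big(\frac\omega h+\frac1{n\omega}\Big)\to\frac12 .
\]
Over zone $j$, the increase of $\tilde\Lambda(\cdot|s)$ thus tends to $2q_jg_j(1/2)$. By \eqref{eq:zone}, that of $\Lambda(\cdot,s)$ is at least $q_j(g_j(0)+g_j(1))-1/2$.

Near $s_0$ the parameters are constant, so zone $j$ adds nothing to $B_n(\cdot|s_0)$. The earlier zones are fixed and continuous in $u$, so their contributions to both biases tend to zero. The biases are constant between zones. For large $n_j$ we conclude that
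\[
B_{n_j}(x|s)\le1-j,\qquad|B_{n_j}(x|s_0)|\le1\qquad\text{for }|x-\tau_{n_j}|\le1 .
\]
The final model is in $\cM$ by Lemma~\ref{lem:zone}. By \eqref{eq:exp}, both $D_n$ and $\hat c_F(s|s_0)$ tend to infinity in probability along $n_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(b)]
Choose $M\ge2$ with $M(1-3\kappa)>1$. Let $P$ be a monic polynomial of degree $M$ with distinct roots in $(0,1)$, collected in $\mathbf z$. For small $\eta\ne0$, the roots $\mathbf z'$ of $P-\eta$ also lie in $(0,1)$.

The elementary symmetric polynomials of degree less than $M$ agree at $\mathbf z$ and $\mathbf z'$, and hence so do all symmetric polynomials of degree less than $M$. Uniformly random rearrangements of $\mathbf z$ and $\mathbf z'$ therefore have the same mixed moments of total degree less than $M$. On the other hand,
\[
\Gamma_j(\mathbf z)=\log\frac{P(1/\eps)}{P(1/\eps-1)}\ne\log\frac{P(1/\eps)-\eta}{P(1/\eps-1)-\eta}=\Gamma_j(\mathbf z'),
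\]
because $P(1/\eps)>P(1/\eps-1)$. Choose $q_j$ with $q_j|\Gamma_j(\mathbf z)-\Gamma_j(\mathbf z')|\ge4$.

With the earlier zones fixed, consider two priors on zone $j$. Under the first, the $\mathbf z_d$ are independent uniformly random rearrangements of $\mathbf z$. Under the second, they are such rearrangements of $\mathbf z'$.

The density of $(Z_i,\delta_i)$ is affine in the vectors $\mathbf z_d$. It involves $\mathbf z_d$ only if $Z_i$ lies in zone $j$ and $|i/n-d\omega|\le\omega$. Let $E$ be the event that, for every $d$, fewer than $M$ observations have these two properties. On $E$, the joint density of the sample is a polynomial of degree less than $M$ in each $\mathbf z_d$. The two mixture densities thus coincide on $E$. By \eqref{eq:omega} and a union bound, every choice of parameters satisfies
\[
\PP(E^c)=O\big(\omega^{-1}(k\omega)^M\big)=O\big(n^{1/2-M(1-3\kappa)/2}\big)\to0 .
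\]
The total variation distance between the two mixtures therefore tends to zero.

If $T\ge\tau_n-1$, then by \eqref{eq:zone} the quantity $\Lambda(T,s)-\Lambda(a_j,s)-(T-\tau_n+1)$ is within $1/2$ of $q_j\Gamma_j(\mathbf z)$ under the first prior, and of $q_j\Gamma_j(\mathbf z')$ under the second. The value $\Lambda(a_j,s)$ is common to all these models. Substitute $-\log\check S_n$ for $\Lambda(T,s)$ and select the nearer of the two values, deciding arbitrarily if $\check S_n\le0$. This test is correct whenever $T\ge\tau_n-1$ and $|\check S_n/\bar F(T,s)-1|\le1/2$, because $1/2+\log2<2$.

The two error probabilities of the test sum to at least $1-o(1)$. For large $n_j$ there is consequently a deterministic choice of zone $j$ under which $\check S_n$ fails with probability at least $2/5$. Keep this choice and pass to the next stage. By Lemma~\ref{lem:zone}, the final model belongs to $\cM$.
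\end{proof}

\end{document}
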